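\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label=(\arabic*),ref=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\Pp}{\mathbb P_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Sa}{\mathcal S_\alpha}
\newcommand{\e}{\varepsilon}
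\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of the sharp metastability transition for isotropic bootstrap percolation in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duminil-Copin and Hartarsky proved that every symmetric voracious isotropic bootstrap percolation model on $\Z^2$ has a sharp metastability transition. We give a short, self-contained proof of their theorem, in which a single induction on droplets replaces the method of hierarchies. The proof does not use symmetry, so this assumption can be dropped.
\end{abstract}

\section{Introduction}

Bootstrap percolation is a family of monotone cellular automata in which metastability can be studied rigorously. Its best known member, the two-neighbour model, goes back to Chalupa, Leath and Reich \cite{CLR}. Each site of $\Z^2$ starts infected with probability $p$, independently of the others, and infection spreads to any site with at least two infected neighbours. Van Enter \cite{vE} showed that the time $\tau$ at which it reaches the origin is almost surely finite for every $p>0$. Aizenman and Lebowitz \cite{AL} found that $\log\tau$ has order $1/p$ as $p\to0$, and Holroyd \cite{Hol} proved that $p\log\tau$ tends to $\pi^2/18$ in probability.

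For general critical rules in two dimensions, the order of $\log\tau$ was determined by Bollob\'as, Duminil-Copin, Morris and Smith \cite{BDMS}. Duminil-Copin and Hartarsky \cite{DH}, building on a draft by Duminil-Copin and Holroyd, then obtained sharp asymptotics for a large class of rules. Their lower bound relies on Holroyd's hierarchies. Hartarsky and Teixeira \cite{HT} have since dispensed with hierarchies for the two-neighbour and Frob\"ose models. Our purpose is to give a short proof, also free of hierarchies, of the general theorem of \cite{DH}.

\subsection{\texorpdfstring{$\cU$}{U}-bootstrap percolation}

We use the framework of Bollob\'as, Smith and Uzzell \cite{BSU} and the terminology of \cite{DH}. An \emph{update family} $\cU$ is a finite non-empty collection of finite non-empty subsets of $\Z^2\setminus\{0\}$, called \emph{rules}. Starting from a set $A_0=A\subseteq\Z^2$ of infected sites, put
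\[A_{t+1}=A_t\cup\{x\in\Z^2:x+U\subseteq A_t\text{ for some }U\in\cU\}.\]
The \emph{closure} of $A$ is $[A]=\bigcup_tA_t$, and $A$ is \emph{stable} if $[A]=A$. Let $\tau=\inf\{t:0\in A_t\}$. Under $\Pp$, sites belong to $A$ independently with probability $p$.

A \emph{direction} is a non-zero vector of $\R^2$, up to a positive factor. A direction $u$ is \emph{stable} if $\bbH_u=\{x\in\Z^2:\ip xu<0\}$ is stable, that is, if $\bbH_u$ contains no rule. We only consider families whose set $\cS$ of stable directions is finite and non-empty. Each $u\in\cS$ is then orthogonal to an element of some rule, as otherwise all nearby directions would be stable. We may therefore represent $u$ by a primitive integer vector, and we always do so. For $n\in\Z$, the sets
\[\bbH_u(n)=\{x\in\Z^2:\ip xu<n\},\qquad l_u(n)=\{x\in\Z^2:\ip xu=n\}\]
are then translates of $\bbH_u$ and $l_u(0)$.

The \emph{difficulty} $\alpha(u)\ge1$ of $u\in\cS$ is the least size of a set $H\subset\Z^2$ for which $[\bbH_u(n)\cup H]\setminus\bbH_u(n)$ is infinite. Such a set of size $\alpha(u)$ is a \emph{helping set} for $l_u(n)$. The family is \emph{voracious} if $l_u(n)\subseteq[\bbH_u(n)\cup H]$ for every $u\in\cS$ and every helping set $H$ for $l_u(n)$. The difficulty of the family is $\alpha=\max_{u\in\cS}\alpha(u)$, and we call the elements of $\Sa=\{u\in\cS:\alpha(u)=\alpha\}$ \emph{hard}. The family is \emph{isotropic} if every open semicircle contains a hard direction.

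\subsection{Main result}

\begin{theorem}\label{th:main}
Let $\cU$ be a voracious isotropic update family with difficulty $\alpha$. There is a constant $\lambda\in(0,\infty)$ such that, for every $\e>0$,
\[\lim_{p\to0}\Pp\left(|p^\alpha\log\tau-\lambda|>\e\right)=0.\]
\end{theorem}

For symmetric families, those in which $U\in\cU$ implies $-U\in\cU$, this is \cite[Theorem 1.1]{DH}. That symmetry should be unnecessary was predicted in \cite[Section 6]{DH}. The constant $\lambda$ is given by a variational formula in Definition~\ref{def:lambda}. Beyond elementary facts, we quote only the inequalities of Harris, van den Berg--Kesten and Janson.

The main simplification is in the lower bound on $\tau$. We cover the infection by polygons, called droplets, whose edges advance by a large \emph{constant} number of lines at a time, rather than by a small multiple of $p^{-\alpha}$. The corners of a droplet then contain boundedly many sites, and a union bound disposes of them. Moreover, we only start a droplet where a large constant number of infections lie close together. Each droplet thus carries a high power of $p$, which pays for all the ways of merging it with another one. As a result, the probability of producing a droplet can be bounded by induction on the last move. This replaces the crossing estimates with boundary conditions, the construction and counting of hierarchies, and the bounds on their seeds and pods in \cite[Section 5]{DH}. The upper bound follows the usual plan, with one geometric lemma serving at all scales.

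Several ingredients come from earlier work. The variational approach and the use of disjoint occurrence are due to Holroyd \cite{Hol}. The rate functions $h^u$, and the fact that Minkowski addition lowers the cost of growth, are from \cite{DH}. Our covering procedure descends from those of \cite{AL,BSU,BDMS}, and small clusters are set aside in the spirit of \cite{BDMS,HMT}. Gravner, Holroyd and Morris \cite{GHM} used unlikely seeds to offset the number of hierarchies. Direct induction on the probability of spanning was used on the hypercube by Balogh and Bollob\'as \cite{BB}, while \cite{HT} avoids hierarchies by comparison with a local model.

\subsection{Organization of the paper}

Section~\ref{sec:setup} introduces droplets, the functions $h^u$ and the constant $\lambda$. The upper and lower bounds on $\tau$ are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}, which can be read independently. Section~\ref{sec:future} comments on the remaining assumptions.

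\section{Setup}\label{sec:setup}

Fix an isotropic family $\cU$ and set
\[N=p^{-\alpha},\qquad r=\max\{|y|:y\in U,\ U\in\cU\},\]
where $|\cdot|$ is the Euclidean norm. We write $B(X,s)$ for the closed $s$-neighbourhood in $\R^2$ of a set or point $X$. Implicit constants never depend on $p$, which is taken small after all other parameters have been fixed.

\subsection{Probabilistic tools}

Let $\cE$ and $\cF$ be increasing events depending on finitely many sites. Let $\cE\circ\cF$ be the event that $A$ has two disjoint subsets, one in $\cE$ and one in $\cF$. The \emph{BK inequality} \cite{BK} and the \emph{Harris inequality} \cite{Har} state respectively that
\[\Pp(\cE\circ\cF)\le\Pp(\cE)\Pp(\cF)\le\Pp(\cE\cap\cF).\]
For a finite family $\cH$ of finite sets of sites, \emph{Janson's inequality} \cite[Section 2.2]{JLR}, together with the lower bound given by the Harris inequality, reads
\begin{equation}\label{eq:Janson}
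\prod_{H\in\cH}\big(1-p^{|H|}\big)\le\Pp(\forall H\in\cH,\ H\not\subseteq A)\le\exp\Big(-\sum_{H\in\cH}p^{|H|}+\Delta\Big),
\end{equation}
where $\Delta$ is the sum of $p^{|H\cup H'|}$ over pairs of distinct intersecting $H,H'\in\cH$.

\subsection{Droplets}\label{subsec:droplets}

By a \emph{polygon} we mean the convex hull of a finite non-empty subset of $\R^2$. For a polygon $K$ and $u\ne0$, let $a_u(K)=\max_{x\in K}\ip xu$. The \emph{$u$-edge} $E_u(K)$ is the segment or point on which this maximum is attained, and $m_u(K)$ is its length. All three are additive under Minkowski sums and homogeneous under dilations.

\begin{definition}[Droplet]
A \emph{droplet} is a non-empty set of the form
\[D=\{x\in\R^2:\ip xu\le a_u\text{ for all }u\in\Sa\}.\]
We always take $a_u=a_u(D)$ and call these numbers the \emph{radii} of $D$.
\end{definition}

By isotropy, consecutive hard directions make an angle less than $\pi$. Hence droplets are bounded, and they are exactly the polygons with $m_v=0$ for every direction $v$ that is not hard. In particular, sums and dilates of droplets are droplets. The endpoints of $E_u(D)$ are the points where the supporting line for $u$ meets those for the two neighbouring hard directions, so they are linear functions of the radii.

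The sites of a droplet form a stable set, being an intersection of stable sets. A set of diameter $d$ lies in a droplet of diameter $O(d)$, which gives the following.

\begin{observation}\label{obs:closure}
If $X\subset\Z^2$ has diameter at most $d$, where $d\ge1$, then $[X]$ has diameter $O(d)$ and is therefore reached in $O(d^2)$ steps.
\end{observation}

\subsection{Helping sets and the functions \texorpdfstring{$h^u$}{hu}}

The next two facts are essentially known (see \cite{BSU} and \cite{HM}), but their proofs are short.

\begin{observation}\label{obs:tilt}
Let $u\in\cS$ and let $e\ne0$ be orthogonal to $u$. There is a rule each of whose elements either lies in $\bbH_u$ or is a positive multiple of $e$.
\end{observation}

Indeed, for small $\eta>0$ the direction $u-\eta e$ is unstable, and any rule contained in $\bbH_{u-\eta e}$ will do. In particular, $\bbH_u$ and a long interval of $l_u(0)$ infect a half-line, so $\alpha(u)<\infty$.

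\begin{lemma}[Small sets]\label{lem:small}
For every integer $M\ge0$ there is $\rho\ge0$ with the following properties. Let $X$ be a set of at most $M$ sites, and let $\bbH$ be either empty or equal to $\bbH_u(n)$ with $u\in\cS$.
\begin{enumerate}
\item\label{small:1} If $[\bbH\cup X]\setminus\bbH$ is finite, then it is contained in $B(X,\rho)$.
\item\label{small:2} If $X$ is a helping set for $l_u(n)$, then $X\subseteq B(z,\rho)$ for some $z\in l_u(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $M=0$ is trivial. Suppose that $\rho'$ works for $M-1$. Assume first that $X$ splits into non-empty parts $X_1,X_2$ at distance more than $2\rho'+2r$. If both sets $[\bbH\cup X_i]\setminus\bbH$ are finite, then no translate of a rule meets both, so $[\bbH\cup X]=[\bbH\cup X_1]\cup[\bbH\cup X_2]$. This gives \ref{small:1}. As helping sets have minimal size, it also shows that $X$ is not one.

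If $X$ does not split, then its diameter is bounded, and so is that of $[X]$. If $[X]$ is contained in $\bbH$ or has no site within distance $2r$ of $\bbH$, then $[\bbH\cup X]=\bbH\cup[X]$. Again \ref{small:1} holds and $X$ is not a helping set. Otherwise $X$ lies within bounded distance of a site of $l_u(n)$, which gives \ref{small:2}. Only finitely many such pairs $(\bbH,X)$ exist up to translation, which gives \ref{small:1}.
\end{proof}

For the rest of the paper we fix
\begin{equation}\label{eq:kM}
k=2|\Sa|+1,\qquad M=\alpha(k+1),
\end{equation}
and the corresponding $\rho$. By minimality, a helping set for $l_u(n)$ is disjoint from $\bbH_u(n)$. Hence it lies in $l_u(n)\cup\dots\cup l_u(n+\sigma)$, where $\sigma=\lceil\rho\max_{u\in\cS}|u|\rceil$.

\begin{definition}[Occupied lines]
For $u\in\cS$, the line $l_u(n)$ is \emph{occupied in} a region $\Gamma\subseteq\R^2$ if $A\cap\Gamma$ contains a helping set for $l_u(n)$. A \emph{$u$-column} is a closed infinite strip parallel to $u$.
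\end{definition}

Fix $c\in(0,1/2)$ such that any $u$-column of width $w\ge1/c$ contains at least $cw$ disjoint helping sets for each line $l_u(n)$. For such a column $\Gamma$,
\begin{equation}\label{eq:crude}
\Pp\big(l_u(n)\text{ is occupied in }\Gamma\big)\ge1-\exp\big(-cwp^{\alpha(u)}\big)\ge e^{-f(w/N)},
\end{equation}
where $f(x)=-\log(1-e^{-cx})$. The function $f$ is decreasing and integrable on $(0,\infty)$, and it decays exponentially.

\begin{proposition}[Rate functions]\label{prop:h}
For $u\in\Sa$ and $\ell\ge1$ there is a continuous non-increasing function $h^u_\ell$ on $(0,\infty)$ such that, for any $u$-column $\Gamma$ of width $xN$,
\[\Pp\big(l_u(n+1),\dots,l_u(n+\ell)\text{ are occupied in }\Gamma\big)=\exp\big(-\ell h^u_\ell(x)+o(1)\big).\]
The error is uniform in $n$, in $\Gamma$, and in $x$ in compact subsets of $(0,\infty)$. Moreover, the pointwise limit $h^u=\lim_{\ell\to\infty}h^u_\ell$ exists, and $0<h^u\le h^u_\ell\le f$ for all $\ell$.
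\end{proposition}

\begin{proof}
By translation we may take $n=0$. For $J\subseteq\{1,\dots,\ell\}$, let $\cH_J$ consist of the subsets of $\Gamma$ that are helping sets for some $l_u(j)$ with $j\in J$. By Lemma~\ref{lem:small}\ref{small:2}, a line has finitely many helping sets up to translation along it. Thus $|\cH_J|=\nu_JxN+O(1)$ for a constant $\nu_J$. Each member of $\cH_J$ meets $O(1)$ others, and two distinct members cover at least $\alpha+1$ sites, so $\Delta=O(p)$ in \eqref{eq:Janson}. Hence $A$ contains no member of $\cH_J$ with probability $e^{-\nu_Jx}+O(p)$. By inclusion--exclusion, the probability in the statement converges uniformly to
\[q_\ell(x)=\sum_J(-1)^{|J|}e^{-\nu_Jx}.\]

This function is continuous, and it is non-decreasing because widening $\Gamma$ can only help. By \eqref{eq:crude} and the Harris inequality, $q_1\ge e^{-f}$ and $q_{\ell+\ell'}\ge q_\ell q_{\ell'}$. So $h^u_\ell=-\ell^{-1}\log q_\ell$ is at most $f$, and it converges to its infimum over $\ell$ by subadditivity. Finally, lines spaced $\sigma+1$ apart are occupied independently and $q_1<1$, so $h^u_\ell\ge h^u_1/(\sigma+1)>0$.
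\end{proof}

\subsection{The constant \texorpdfstring{$\lambda$}{lambda}}

With lengths measured in units of $N$, an edge of length $m$ pays $h^u(m)$ for each line it crosses. We lengthen every edge by $\delta$ in order to keep this price bounded.

\begin{definition}[Cost]\label{def:lambda}
Let $\delta\in(0,1)$. For droplets $D\subseteq D'$, write $D(t)=(1-t)D+tD'$ and set
\[W_\delta(D,D')=\sum_{u\in\Sa}\big(a_u(D')-a_u(D)\big)\int_0^1h^u\big(\delta+m_u(D(t))\big)\,dt.\]
A \emph{chain} for $D$ is a finite sequence of droplets $D_0\subseteq\dots\subseteq D_n=D$ in which $D_0$ is a point. Its \emph{cost} is $\sum_{i=1}^nW_\delta(D_{i-1},D_i)$. Let $V_\delta(D)$ be the infimum of the costs of chains for $D$, and put
\[\lambda_\delta=\frac12\inf\{V_\delta(D):\diam D\ge1/\delta\},\qquad\lambda=\sup_{\delta\in(0,1)}\lambda_\delta.\]
\end{definition}

Since $h^u$ is non-increasing, $\lambda_\delta$ increases to $\lambda$ as $\delta$ decreases to $0$. The functional $W_\delta$ is modelled on those of \cite{Hol,DH}. In \cite{DH} the edge lengths are frozen during each step. We integrate instead, because an edge may shrink as it advances, and we do not compare the two formulas.

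\begin{lemma}[Subadditivity]\label{lem:V}
The function $V_\delta$ is translation invariant and satisfies
\[V_\delta(D+D')\le V_\delta(D)+V_\delta(D').\]
If $D\subseteq D'$, then also $V_\delta(D')\le V_\delta(D)+W_\delta(D,D')$.
\end{lemma}

\begin{proof}
Only the displayed inequality needs an argument. Take chains $(D_i)$ for $D$ and $(D'_j)$ for $D'$, both starting from $\{0\}$, and follow $(D_i)$ by $(D+D'_j)$. Adding $D$ preserves the increments of the radii and does not shorten any edge, so it does not increase the cost.
\end{proof}

\begin{proposition}\label{prop:lambda}
We have $0<\lambda<\infty$.
\end{proposition}

\begin{proof}
Let $P$ be the droplet circumscribed about the unit disc, so that $m_u(P)>0$ for all $u\in\Sa$. For all $s>0$ and all $\delta$,
\[V_\delta(sP)\le W_\delta(\{0\},sP)\le\sum_{u\in\Sa}\frac{a_u(P)}{m_u(P)}\int_0^\infty f,\]
so $\lambda<\infty$. Next, follow a chain for a droplet of diameter at least $2$, interpolating linearly, until the diameter equals $2$. Up to that moment all edges have length at most $2$, and the sum of the radii increases by at least some $c'=c'(\cU)>0$. Hence $2\lambda_{1/2}\ge c'\min_uh^u(3)>0$.
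\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\begin{theorem}\label{th:upper}
If $\cU$ is isotropic and voracious, then $\Pp(\tau\le e^{(\lambda+\e)N})\to1$ for every $\e>0$.
\end{theorem}

\subsection{Lower bounds on the probability of growth}

Fix $R\ge r$ so large that, for every $u\in\cS$ and every helping set $H\subseteq B(0,2\rho+r)$ for $l_u(0)$,
\begin{equation}\label{eq:R}
0\in\big[H\cup(\bbH_u\cap B(0,R))\big].
\end{equation}
This is possible by voracity, since there are finitely many such $H$. We round off the corners of our polygons by adding the Minkowski sum of segments
\[Z=\sum_{y\in\Z^2,\ |y|\le R}[-y,y].\]
This is a way of packaging the quasi-stable directions of \cite{BSU}. Increasing $R$, we may assume that $m_u(Z)\ge1/c>2$ for all $u\in\cS$.

\begin{definition}[Good polygons]
A polygon $K$ is \emph{rounded} if it is the sum of $Z$ and a polygon. For $u\in\cS$ with $a_u(K)\in\Z$, we say that the $u$-edge of $K$ is \emph{occupied} if $l_u(a_u(K))$ is occupied in the column $E_u(K)+\R u$. We call $K$ \emph{good} if all such edges are occupied. For rounded $K$ and $K'$, let $\cG(K,K')$ be the event that $K(t)=(1-t)K+tK'$ is good for all $t\in[0,1]$.
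\end{definition}

By Lemma~\ref{lem:small}\ref{small:2}, a helping set that occupies an edge lies in $B(z,2\rho)$ for a point $z$ of that edge, namely the projection of any of its sites. So the increasing event $\cG(K,K')$ depends only on sites within distance $2\rho$ of $\bigcup_tK(t)$. Note that we do not require $K\subseteq K'$.

\begin{lemma}[Sliding]\label{lem:slide}
If $\cG(K,K')$ occurs, then $K'\cap\Z^2\subseteq[A\cup(K\cap\Z^2)]$.
\end{lemma}

\begin{proof}
Let $X$ be the closure in the statement. If the claim fails, there is a first time $t>0$ at which $P=K(t)$ contains a site outside $X$. Sites in the interior of $P$ also belong to earlier polygons, so they are in $X$. We reach a contradiction by showing that the boundary sites are in $X$ too. Since $P$ is rounded, for any direction $u$ we have
\begin{equation}\label{eq:zono}
E_u(P)+[0,2y]\subseteq P\qquad\text{for all }y\in\bbH_u\cap B(0,R).
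\end{equation}
Indeed, the summand $[-y,y]$ of $P$ contributes $-y$ to every point of $E_u(P)$.

Suppose that a site $x\notin X$ lies in the relative interior of an edge $E=E_u(P)$ of positive length. By \eqref{eq:zono}, the set $x+(\bbH_u\cap B(0,R))$ lies in the interior of $P$, and hence in $X$. So $\bbH_u$ contains no rule, that is, $u\in\cS$. As $P$ is good, there are $z\in E$ and a helping set in $A\cap B(z,2\rho)$ for the line of $E$. Among the possible sites $x$ on this edge, take one closest to $z$. If $|x-z|\le r$, then $x\in X$ by \eqref{eq:R}. Otherwise, let $U$ be the rule given by Observation~\ref{obs:tilt} for $e=z-x$. Each site of $x+U$ is either interior to $P$ or strictly between $x$ and $z$, so again $x\in X$. Both cases are contradictory.

Finally, let $x$ be a vertex of $P$. Infinitely many directions $u$ satisfy $E_u(P)=\{x\}$, so for one of them $\bbH_u$ contains a rule $U$. For $y\in U$, the site $x+y$ is the midpoint of $x$ and $x+2y\in P$, so it belongs to $P$ and is not a vertex. Thus $x+U\subseteq X$, and $x\in X$.
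\end{proof}

At very small and very large scales a crude estimate suffices. Set $C=\sum_{u\in\cS}a_u(Z)$.

\begin{lemma}[Subcritical and supercritical growth]\label{lem:dilate}
For $1\le s\le t$,
\[\Pp(\cG(sZ,tZ))\ge\exp\Big(-CN\int_{(s-1)/N}^{t/N}f\Big).\]
\end{lemma}

\begin{proof}
For $u\in\cS$, the values $\theta\in[s,t]$ with $a_u(\theta Z)\in\Z$ are spaced $1/a_u(Z)\le1$ apart. By \eqref{eq:crude}, for each of them the $u$-edge of $\theta Z$ is occupied with probability at least $e^{-f(\theta/N)}$. Apply the Harris inequality and bound the resulting sum by an integral.
\end{proof}

\begin{lemma}[Critical growth]\label{lem:critical}
For fixed $\delta\in(0,1)$ and fixed droplets $D\subseteq D'$,
\[\Pp\big(\cG(N(D+\delta Z),N(D'+\delta Z))\big)\ge\exp\big(-NW_\delta(D,D')-o(N)\big).\]
\end{lemma}

\begin{proof}
The polygons $K(t)=N(D(t)+\delta Z)$ increase with $t$. Hence, for each line $l_u(n)$, it is enough that the $u$-edge be occupied at the first time it lies on that line. This concerns $O(N)$ edges, all of length at least $\delta N$. By the Harris inequality we may treat them in groups and multiply the bounds.

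If $u\in\cS\setminus\Sa$, then by \eqref{eq:crude} each $u$-edge is occupied with probability at least $1-e^{-c\delta/p}$. These directions contribute a factor $e^{-o(N)}$.

Now let $u\in\Sa$ and $s=a_u(D')-a_u(D)$, and fix $\ell$. Divide the $u$-edges into blocks of $\ell$ consecutive ones. The $O(1)$ edges left over contribute a factor bounded away from $0$, by \eqref{eq:crude}. This also settles the case $s=0$, in which there is at most one edge. If $s>0$, the blocks start at times spaced $\ell/(Ns)$ apart, so the endpoints of the edge move by $O(1)$ during a block. Since $m_u(Z)>2$, the columns of the block starting at time $t$ contain a common column of width $N(\delta+m_u(D(t)))$. By Proposition~\ref{prop:h} and the convergence of Riemann sums, the blocks contribute at least
\[\exp\Big(-Ns\int_0^1h^u_\ell\big(\delta+m_u(D(t))\big)\,dt-o(N)\Big).\]
As $\ell$ is arbitrary and the integrand is at most $f(\delta)$, dominated convergence finishes the proof.
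\end{proof}

\subsection{Proof of Theorem~\ref{th:upper}}

A nearly optimal droplet in Definition~\ref{def:lambda} might be thin, but it is cheap to thicken it.

\begin{lemma}[Thickening]\label{lem:thick}
Let $\e,L>0$. For all small enough $\delta$, there is a droplet $D'$ that contains a translate of $LZ$ and satisfies $V_\delta(D')<2\lambda+\e$.
\end{lemma}

\begin{proof}
Take $D$ with $\diam D\ge1/\delta$ and $V_\delta(D)<2\lambda+\e/2$. Its longest edge $E_u(D)$ has length $m\ge1/(\delta|\Sa|)$. On the middle half of this edge, erect an outward rectangle of height $\gamma m$. That middle half is at distance of order $m$ from the supporting line of $D$ for each hard $v\ne\pm u$. So, if $\gamma=\gamma(\cU)>0$ is small, the rectangle satisfies all the inequalities defining $D$ except the one for $u$.

Let $D'$ be the smallest droplet containing $D$ and the rectangle. Only the radius in direction $u$ changes, and $m_u(D')\ge m/2$. Therefore $W_\delta(D,D')\le\gamma m|u|f(m/2)$. For small $\delta$ this is less than $\e/2$, and the rectangle contains a translate of $LZ$.
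\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:upper}]
Fix $\e>0$. By Lemma~\ref{lem:dilate}, if $L$ is large and $\delta$ is small, then $\cG(Z,\delta NZ)$ and $\cG(LNZ,N^3Z)$ both have probability at least $e^{-\e N}$. Decreasing $\delta$ if necessary, Lemma~\ref{lem:thick} gives a chain $\{0\}=D_0\subseteq\dots\subseteq D_n$ of cost less than $2\lambda+\e$ such that $D_n$ contains a translate of $2LZ$. Put $K_i=N(D_i+\delta Z)$. For small $p$, we have $K_n\supseteq z+LNZ$ for a site $z$ with $|z|=O(N)$. Consider the event
\[\cE=\{Z\cap\Z^2\subseteq A\}\cap\cG(Z,K_0)\cap\bigcap_{i=1}^n\cG(K_{i-1},K_i)\cap\cG(z+LNZ,z+N^3Z).\]
By Lemma~\ref{lem:critical} and the Harris inequality, $\Pp(\cE)\ge e^{-(2\lambda+4\e)N}$. The event $\cE$ depends only on the sites in a ball of radius $O(N^3)$. Apply Lemma~\ref{lem:slide} and Observation~\ref{obs:closure} to the part of $A$ in this ball. They show that, on $\cE$, all sites of $z+N^3Z$ are infected by time $O(N^6)$.

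We conclude as in \cite{AL}. Let $T=e^{(\lambda+3\e)N}$. The ball $B(0,T)$ has room for order $T^2/N^6$ independent translates of $\cE$. With probability tending to $1$, one of them occurs, and then some $x+N^3Z\subseteq B(0,T)$ is infected by time $O(N^6)$.

Also with probability tending to $1$, every translate of $N^3Z$ inside $B(0,T)$ is good. Indeed, each edge that has to be occupied contains one of $O(T^2)$ segments of length $N^3$ starting at a site. By \eqref{eq:crude}, the line of such a segment fails to be occupied in its column with probability at most $e^{-cN^2}$.

When both events hold, move $x+N^3Z$ to $N^3Z$ along a straight line, in $O(T)$ steps of length at most $1$. By Lemma~\ref{lem:slide} and Observation~\ref{obs:closure}, applied locally as before, the infection follows each step within time $O(N^6)$. Hence $\tau=O(N^6T)\le e^{(\lambda+4\e)N}$. As $\e$ is arbitrary, the theorem follows.
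\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

\begin{theorem}\label{th:lower}
If $\cU$ is isotropic, then $\Pp(\tau\le e^{(\lambda-\e)N})\to0$ for every $\e\in(0,\lambda)$.
\end{theorem}

We fix constants in the following order. Choose $\delta\in(0,1)$ with $(1-\delta)\lambda_\delta\ge\lambda-\e/2$, and let $h_0=\min_{u\in\Sa}h^u(4/\delta)>0$. Choose an integer $\ell>2\sigma/\delta$ so large that
\begin{equation}\label{eq:ell}
\beta:=2e^{-\delta\ell h_0/2}\le\frac1{2(\sigma+1)|\Sa|}.
\end{equation}
Put $\kappa=2\rho+2r$, and call a set of sites \emph{connected} if it is connected by steps of length at most $\kappa$. Call a droplet \emph{integral} if its radii are integers. Fix an integral droplet $Q$ with
\begin{equation}\label{eq:Q}
a_u(Q)\ge\ell+\sigma+M\kappa|u|\qquad\text{for all }u\in\Sa,
\end{equation}
for instance the smallest droplet containing a large square of sites centred at $0$. Finally, let
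\[F(D)=(1-\delta)NV_\delta(D/N).\]
By Lemma~\ref{lem:V}, $F$ is translation invariant and subadditive. The chain $\{0\}\subseteq Q/N$ shows that $F(Q)\le\sum_ua_u(Q)h^u(\delta)=O(1)$. All estimates in this section are uniform over the droplets involved.

\subsection{Upper bounds on the probability of growth}

We allow a single droplet to grow in two ways. The first is the typical one. The second gathers the unlikely configurations whose effect we prefer not to analyse.

\begin{definition}[Pushes and accidents]
Let $D$ be an integral droplet with radii $(a_u)$.

An integral droplet $D'$ is a \emph{push} of $D$ in direction $u\in\Sa$ if $\ell\le a_u(D')-a_u\le\ell+\sigma$ and its other radii are those of $D$. A \emph{witness} for this push is a subset of $D'$ that is a union of helping sets for $l_u(a_u+1),\dots,l_u(a_u+\ell)$, one for each line.

The \emph{frame} of $D$ is the set of sites in $(D+Q)\setminus D$. A \emph{corner site} is a site of the frame that violates at least two of the inequalities $\ip xu\le a_u$. An \emph{accident} for $D$ is either a single corner site or a connected set of $\alpha+1$ sites of the frame.
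\end{definition}

Witnesses and accidents are disjoint from $D$, and every push of $D$ is contained in $D+Q$.

\begin{lemma}[One step]\label{lem:step}
Let $D$ be an integral droplet of diameter at most $3N/\delta$.
\begin{enumerate}
\item\label{step:accident} The set $A$ contains an accident for $D$ with probability $O(p)$.
\item\label{step:push} If $D'$ is a push of $D$, then $A$ contains a witness for it with probability at most $\beta e^{F(D)-F(D')}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{step:accident} No point violates the inequalities for two opposite directions. For $v\ne\pm u$, the sites of the frame that violate those for both $u$ and $v$ lie in a parallelogram of bounded size. So there are $O(1)$ corner sites. The frame has $O(N)$ sites, and hence $O(N)$ connected subsets of size $\alpha+1$. A union bound gives $O(p)+O(Np^{\alpha+1})=O(p)$.

\ref{step:push} Let $u$ be the direction of the push and put $h=h^u(\delta/2+m_u(D)/N)\ge h_0$. The endpoints of the $u$-edge move by $O(1)$ during the push, and $D'\setminus D$ lies in the trapezoid between the old and new $u$-edges. For small $p$ this has two consequences. First, $D'\setminus D$ lies in a $u$-column of width $m_u(D)+\delta N/2$. By Proposition~\ref{prop:h}, the probability in question is therefore at most $2e^{-\ell h}$. Second, $m_u(D')\ge m_u(D)-\delta N/2$, so
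\[F(D')-F(D)\le(1-\delta)NW_\delta(D/N,D'/N)\le(1-\delta)(\ell+\sigma)h\le(1-\delta/2)\ell h.\]
Hence $2e^{-\ell h}\le2e^{-\delta\ell h/2}e^{F(D)-F(D')}\le\beta e^{F(D)-F(D')}$.
\end{proof}

\subsection{Building droplets}

\begin{definition}[Building]\label{def:build}
We define recursively, by four moves, when a finite set of sites \emph{builds} an integral droplet.
\begin{itemize}
\item \emph{Seed.} For $x\in\Z^2$, any set of $M$ sites of $x+Q$ builds $x+Q$.
\item \emph{Push.} If $X$ builds $D_1$ and $Y$ is a witness for a push $D$ of $D_1$, then $X\cup Y$ builds $D$.
\item \emph{Accident.} If $X$ builds $D_1$ and $Y$ is an accident for $D_1$, then $X\cup Y$ builds $D_1+Q$.
\item \emph{Merge.} If disjoint sets $X_1,X_2$ build $D_1,D_2$ and $x$ is a site of $(D_1+Q)\cap(D_2+Q)$, then $X_1\cup X_2$ builds $(D_1+Q)+(D_2+Q)-x$.
\end{itemize}
We call $D_1$, and $D_2$ in the last case, the \emph{parents} in the move. Let $\cB(D)$ be the event that some subset of $A$ builds $D$.
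\end{definition}

The droplet produced by a merge contains both $D_1+Q$ and $D_2+Q$, because $0\in D_i+Q-x$. So in every move the new droplet strictly contains its parents. By induction, a set that builds $D$ is contained in $D$. In particular, $\cB(D)$ is an increasing event depending only on $A\cap D$.

A built droplet need not become infected. What matters is that infection does not get far without one.

\begin{proposition}[Covering]\label{prop:cover}
Let $A$ be finite. Every site of $[A]$ lies either in $B(A,\rho)$ or in $D+Q$ for some droplet $D$ built by a subset of $A$.
\end{proposition}

\begin{proof}
We maintain a family of droplets built by pairwise disjoint subsets of $A$, starting from the empty family. Call a site of $A$ \emph{free} if it lies in none of the current droplets. As long as possible, perform a move whose parents are in the family and whose additional sites are free, and replace the parents by the new droplet. The building sets stay disjoint, since each lies in its own droplet. A merge reduces the number of droplets and frees no site, while every other move reduces the number of free sites. So the procedure stops. From now on $D$ ranges over the final family.

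No merge is possible, so no site belongs to two of the sets $D+Q$. Therefore all sites of $A$ in the frames are free, and $A$ contains no accident for any $D$.

We claim that for each $D$ and each $u\in\Sa$, there is an integer $b_u$ with $a_u(D)<b_u\le a_u(D)+\ell$ such that $l_u(b_u)$ is not occupied in $D+Q$. If not, let $Y\subseteq A\cap(D+Q)$ be a union of helping sets, one for each of these $\ell$ lines. The sites of $Y$ violate the inequality for $u$. They violate no other, since $A$ contains no corner site. So the smallest droplet containing $D\cup Y$ is a push of $D$ with witness $Y$, and the procedure could have continued. This proves the claim.

Set $\widehat D=\bigcap_{u\in\Sa}\bbH_u(b_u)$. This is a stable set containing the sites of $D$. By \eqref{eq:Q}, we have $B(\widehat D,M\kappa)\subseteq D+Q$. In particular, the sets $\widehat D$ are more than $\kappa$ apart.

Let $X$ be a connected component of $A\setminus\bigcup_D\widehat D$. Its sites are free, so $|X|<M$, since any $M$ connected free sites build a seed. We associate with $X$ a set $X^*\subseteq B(X,\rho)$ as follows.
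\begin{itemize}
\item If $X$ is at distance more than $\kappa$ from every $\widehat D$, let $X^*=[X]$. This lies in $B(X,\rho)$ by Lemma~\ref{lem:small}\ref{small:1}.
\item If $X$ is within distance $\kappa$ of some $\widehat D$, then $X$ lies in the frame of $D$, so $D$ is unique. Let $X^*=[\widehat D\cup X]\setminus\widehat D$. As there is no accident, $|X|\le\alpha$. By the choice of $b_u$, the set $X$ is not a helping set for any $l_u(b_u)$. So it adds only finitely many sites to each $\bbH_u(b_u)$, and Lemma~\ref{lem:small}\ref{small:1} gives
\[[\widehat D\cup X]\subseteq\bigcap_{u\in\Sa}[\bbH_u(b_u)\cup X]\subseteq\bigcap_{u\in\Sa}\big(\bbH_u(b_u)\cup B(X,\rho)\big)=\widehat D\cup B(X,\rho).\]
\end{itemize}

The set $S=\bigcup_D\widehat D\cup\bigcup_XX^*$ contains $A$, so it remains to check that $S$ is stable. Suppose that $x+U\subseteq S$ for a rule $U$. Since $x+U$ has diameter at most $2r$, it meets at most one $\widehat D$ and at most one $X^*$. If it meets one of each, then $X$ is within distance $\kappa$ of $\widehat D$. In all cases $x+U$ lies in a stable subset of $S$ of the form $\widehat D$, $[X]$ or $[\widehat D\cup X]$. Hence $x\in S$.
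\end{proof}

\subsection{The probability of building a droplet}

The next estimate takes the place of hierarchies. The factor $N^{-k}$ is what makes the induction work: a merge supplies it twice, and the spare copy outweighs the number of choices of the parents.

\begin{proposition}[Building bound]\label{prop:build}
If $p$ is small enough, then every integral droplet $D$ of diameter at most $3N/\delta$ satisfies
\[\Pp(\cB(D))\le\Phi(D):=N^{-k}e^{-F(D)}.\]
\end{proposition}

\begin{proof}
The droplet $D$ contains $O(N^{|\Sa|})$ integral droplets. By induction on inclusion, we may assume the bound for all of them other than $D$. We split $\cB(D)$ according to the last move.

\emph{Seed.} Here $D$ is a translate of $Q$, so $F(D)=O(1)$. By \eqref{eq:kM}, the contribution is $O(p^M)=O(N^{-k-1})=O(1/N)\Phi(D)$.

\emph{Push.} There are at most $(\sigma+1)|\Sa|$ possible parents $D_1$. The presence of a witness depends on sites outside $D_1$, so it is independent of $\cB(D_1)$. By Lemma~\ref{lem:step}\ref{step:push}, each parent contributes at most $\Phi(D_1)\beta e^{F(D_1)-F(D)}=\beta\Phi(D)$. By \eqref{eq:ell}, the total is at most $\Phi(D)/2$.

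\emph{Accident.} The parent is determined by $D=D_1+Q$, and $F(D)\le F(D_1)+O(1)$. By independence and Lemma~\ref{lem:step}\ref{step:accident}, the contribution is $O(p)\Phi(D_1)=O(p)\Phi(D)$.

\emph{Merge.} There are $O(N^{2|\Sa|})=O(N^{k-1})$ possible pairs of parents, and each satisfies $F(D)\le F(D_1)+F(D_2)+O(1)$ by subadditivity. By the BK inequality, the contribution is at most
\[\sum_{D_1,D_2}\Pp\big(\cB(D_1)\circ\cB(D_2)\big)\le\sum_{D_1,D_2}N^{-2k}e^{-F(D_1)-F(D_2)}=O(1/N)\Phi(D).\]

The four contributions add up to at most $(1/2+O(p))\Phi(D)$. The implicit constant does not depend on $D$, so the induction closes for small $p$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:lower} and~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $T=e^{(\lambda-\e)N}$ and $A'=A\cap B(0,rT)$. If $\tau\le T$, then $0\in[A']$. By Proposition~\ref{prop:cover} applied to $A'$, one of three things happens.

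\medskip\noindent\textbf{Case 1.} The set $A$ meets $B(0,\rho)$. This has probability $O(p)$.

\medskip\noindent\textbf{Case 2.} The event $\cB(D)$ occurs for some $D$ with $0\in D+Q$ and $\diam D\le N/\delta$. There are $O(N^{|\Sa|})$ such integral droplets. By Proposition~\ref{prop:build}, this case has probability $O(N^{|\Sa|-k})$.

\medskip\noindent\textbf{Case 3.} A subset of $A'$ builds a droplet of diameter more than $N/\delta$. Take such a droplet $D$ that is minimal for inclusion. It is too large to be a seed, and the parents in its last move have diameter at most $N/\delta$. Hence
\[N/\delta<\diam D\le2N/\delta+2\diam Q\le3N/\delta.\]
Moreover, $D$ contains a site of $B(0,rT)$, which leaves $O(T^2N^{|\Sa|})$ possibilities. By Definition~\ref{def:lambda}, each of them satisfies $F(D)\ge2(1-\delta)\lambda_\delta N\ge(2\lambda-\e)N$. By Proposition~\ref{prop:build}, this case has probability $O(T^2e^{-(2\lambda-\e)N})=O(e^{-\e N})$.

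\medskip
All three probabilities tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Proposition~\ref{prop:lambda} with Theorems~\ref{th:upper} and~\ref{th:lower}.
\end{proof}

\section{Future directions}\label{sec:future}

A sharp transition is conjectured in \cite[Section 6]{DH} for all critical update families, and two of our assumptions stand in the way. Voracity enters the proof only through \eqref{eq:R}. Without it Theorem~\ref{th:lower} still holds, but the examples in \cite{DH} indicate that it need not be sharp, since a helping set may fill only part of a line. One would presumably have to record which periodic pattern a droplet carries, and find a cost that remains subadditive when droplets with different patterns merge.

Isotropy ensures that the same scale $p^{-\alpha}$ governs growth on all sides of a droplet. It would be interesting to know whether the induction of Proposition~\ref{prop:build} also yields the sharp constant for balanced voracious families in which some directions are more difficult than the family itself.

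\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz, \emph{Metastability effects in bootstrap percolation}, J. Phys. A \textbf{21} (1988), 3801--3813.

\bibitem{BB} J. Balogh and B. Bollob\'as, \emph{Bootstrap percolation on the hypercube}, Probab. Theory Related Fields \textbf{134} (2006), 624--648.

\bibitem{BK} J. van den Berg and H. Kesten, \emph{Inequalities with applications to percolation and reliability}, J. Appl. Probab. \textbf{22} (1985), 556--569.

\bibitem{BDMS} B. Bollob\'as, H. Duminil-Copin, R. Morris and P. Smith, \emph{Universality for two-dimensional critical cellular automata}, Proc. Lond. Math. Soc. (3) \textbf{126} (2023), 620--703.

\bibitem{BSU} B. Bollob\'as, P. Smith and A. Uzzell, \emph{Monotone cellular automata in a random environment}, Combin. Probab. Comput. \textbf{24} (2015), 687--722.

\bibitem{CLR} J. Chalupa, P. L. Leath and G. R. Reich, \emph{Bootstrap percolation on a Bethe lattice}, J. Phys. C \textbf{12} (1979), L31--L35.

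\bibitem{DH} H. Duminil-Copin and I. Hartarsky, \emph{Sharp metastability transition for two-dimensional bootstrap percolation with symmetric isotropic threshold rules}, Probab. Theory Related Fields \textbf{190} (2024), 445--483. arXiv:2303.13920.

\bibitem{vE} A. C. D. van Enter, \emph{Proof of Straley's argument for bootstrap percolation}, J. Stat. Phys. \textbf{48} (1987), 943--945.

\bibitem{GHM} J. Gravner, A. E. Holroyd and R. Morris, \emph{A sharper threshold for bootstrap percolation in two dimensions}, Probab. Theory Related Fields \textbf{153} (2012), 1--23.

\bibitem{Har} T. E. Harris, \emph{A lower bound for the critical probability in a certain percolation process}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 13--20.

\bibitem{HMT} I. Hartarsky, L. Mar\^ech\'e and C. Toninelli, \emph{Universality for critical KCM: infinite number of stable directions}, Probab. Theory Related Fields \textbf{178} (2020), 289--326.

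\bibitem{HM} I. Hartarsky and T. R. Mezei, \emph{Complexity of two-dimensional bootstrap percolation difficulty: algorithm and NP-hardness}, SIAM J. Discrete Math. \textbf{34} (2020), 1444--1459.

\bibitem{HT} I. Hartarsky and A. Teixeira, \emph{Bootstrap percolation is local} (2024), arXiv:2404.07903.

\bibitem{Hol} A. E. Holroyd, \emph{Sharp metastability threshold for two-dimensional bootstrap percolation}, Probab. Theory Related Fields \textbf{125} (2003), 195--224.

\bibitem{JLR} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\end{thebibliography}
\end{document}
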